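\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cL}{\mathcal L}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Nz}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Cartan subalgebras. Elementary proofs]{Cartan subalgebras in group C*-algebras and Roe algebras. Elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Renault proved that, for a class of groups containing the non-abelian free groups, the reduced group C*-algebra has no Cartan subalgebra. Their proof rests on the rigidity theory of von Neumann algebras, and they asked for a C*-algebraic one. We give a short such proof, whose deepest ingredients are the factorization theorem for completely bounded maps and Arveson's extension theorem. We also give a direct proof of their theorem on distinguished Cartan subalgebras in Roe algebras.
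\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.25cm}

\section{Introduction}

By \cite{Ren}, a Cartan subalgebra turns a separable C*-algebra into the algebra of a twisted \'etale groupoid. Can such a subalgebra fail to exist? And when there is a natural one, does the ambient algebra remember it? Li and Renault studied both questions in \cite{LR}. Recall that the \emph{normalizer} of a sub-C*-algebra $B\subseteq A$ is
\[
 N_A(B)=\{n\in A:\ nBn^*\subseteq B,\ n^*Bn\subseteq B\},
\]
and that $B$ is \emph{regular} if $N_A(B)$ generates $A$. A \emph{Cartan subalgebra} is a regular maximal abelian subalgebra which contains an approximate unit of $A$ and is the range of a faithful conditional expectation.

The paper \cite{LR} contains several independent results. We take as its main theorem the non-existence result \cite[Corollary~4.11]{LR}. It concerns countable, torsion-free, non-amenable groups $\Gamma$ with the complete metric approximation property (CMAP) and with a proper cocycle into a representation weakly contained in the regular one. It says that $C^*_\lambda(\Gamma)$ has no Cartan subalgebra. Our aim is to prove this by an elementary C*-algebraic argument, as requested for free groups in \cite[Question~4.12]{LR}.

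The proof in \cite{LR} combines the groupoid model, the unique trace theorem of \cite{BKKO} and the stable strong solidity theorem of \cite{BHV}, a descendant of \cite{Voi,OP1,OP2}. The shortest proof we can assemble from the literature has three steps. First, one shows that $B''\subseteq L\Gamma$ is diffuse and that its unitary normalizers generate $L\Gamma$. Second, one proves the weak compactness theorem of Ozawa and Popa \cite[Theorem~3.5]{OP1}. This uses either the amenability of the von Neumann algebra generated by $B''$ and a normalizing unitary, or the optimal approximate identities of \cite{Oza}. Third, one runs the boundary argument of Boutonnet, Ioana and Peterson \cite[Theorem~4.16]{BIP} (see also \cite{DKP}). Here commutation relations have to be carried from $C^*_\lambda(\Gamma)$ to its weak closure, where the unitary normalizers live.

We keep two ideas from these works. From \cite{OP1} we take the passage from approximating maps to almost invariant vectors by a square root. From \cite{BIP} we take the use of operators which commute with right multiplication modulo compacts. The simplification comes from never leaving $C^*_\lambda(\Gamma)$. There the approximating maps commute asymptotically \emph{in norm} with conjugation by every element, so no amenable intermediate algebra is needed. Two algebraic identities let us use the non-unitary normalizers as they are, so nothing has to be extended to a weak closure. Finally, infinite-dimensionality of $B$ takes the place of diffuseness, so we need neither groupoids, nor uniqueness of the trace, nor torsion-freeness. Our argument does not reprove the von Neumann algebraic theorems just quoted.

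The second section carries this out and ends with Theorem~\ref{main}.

The third section is independent of the second. It treats \cite[Theorem~6.2]{LR} on Roe algebras, the only statement in \cite{LR} that is labelled a theorem. Its hard implication is quoted there from \v Spakula and Willett \cite{SW} for exact groups, and was later proved for all groups in \cite{BBFKVW}. We deduce it from one second moment computation.

\section{Absence of Cartan subalgebras in reduced group C*-algebras}

Let $\Gamma$ be a countable group, let $A=C^*_\lambda(\Gamma)\subseteq\cL(\ell^2\Gamma)$, and let $\tau$ be the canonical faithful trace. We also view $A$ as a dense subspace of $\ell^2\Gamma$ via $a\mapsto a\delta_e$, and we write $R_a\in\cL(\ell^2\Gamma)$ for the right multiplication $x\mapsto xa$. Set
\[
 D=\{T\in\cL(\ell^2\Gamma):\ [T,R_a]\text{ is compact for all }a\in A\}.
\]
This is a C*-algebra containing $A$. We will see that an infinite-dimensional regular abelian subalgebra produces a $\Gamma$-invariant state on $D$ vanishing on the compacts, and that a proper cocycle converts this state into an invariant mean.

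Throughout this section $\Gamma$ has the CMAP. Thus there are finitely supported functions $\varphi_i:\Gamma\to\Cz$, converging pointwise to $1$, such that the multipliers $m_i:A\to A$, $\lambda_g\mapsto\varphi_i(g)\lambda_g$, are completely contractive.

\subsection{Approximating maps and square roots of kernels}

\begin{lemma}\label{conj}
For every $a\in A$, we have $\sup_{x\in A,\,\norm{x}\le1}\norm{m_i(axa^*)-am_i(x)a^*}\to0$.
\end{lemma}

\begin{proof}
Being a complete contraction, $m_i$ has the form $V_i^*\sigma_i(\cdot)W_i$ for a unital representation $\sigma_i$ of $A$ and contractions $V_i,W_i$ \cite[Theorem~B.7]{BO}. Multiplying out gives
\[
 (\sigma_i(\lambda_g)W_i-V_i\lambda_g)^*(\sigma_i(\lambda_g)W_i-V_i\lambda_g)\le 2-2\operatorname{Re}\varphi_i(g).
\]
By linearity and density, $\norm{\sigma_i(a)W_i-V_ia}\to0$ for all $a\in A$. In particular $\norm{W_i-V_i}\to0$, so both $\sigma_i(a^*)V_i-V_ia^*$ and $\sigma_i(a^*)W_i-W_ia^*$ tend to $0$ in norm. Now compare
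\[
 m_i(axa^*)=(\sigma_i(a^*)V_i)^*\sigma_i(x)(\sigma_i(a^*)W_i),\qquad
 am_i(x)a^*=(V_ia^*)^*\sigma_i(x)(W_ia^*).\qedhere
\]
\end{proof}

Fix an abelian sub-C*-algebra $B=C(X)$ of $A$ containing the unit, and let $\mu$ be the probability measure on $X$ given by $\tau$. The closure of $B$ in $\ell^2\Gamma$ is $L^2=L^2(X,\mu)$. Let $P$ be the orthogonal projection onto $L^2$. Then
\begin{equation}\label{P}
 \norm{Pa}_\infty\le\norm{a}\qquad(a\in A).
\end{equation}
Indeed, every $b\in B$ factors in $B$ as $b_1b_2^*$ with $|b_1|=|b_2|=|b|^{1/2}$, whence $|\ip{Pa,b}|=|\ip{ab_2,b_1}|\le\norm{a}\int|b|\,d\mu$.

For $n\in N_A(B)$, let $\theta_n=nR_{n^*}$ be the operator $x\mapsto nxn^*$ on $\ell^2\Gamma$. Both $\theta_n$ and $\theta_n^*=\theta_{n^*}$ preserve $L^2$, so $\theta_n$ commutes with $P$. We also write $\theta_n$ for its restriction to $L^2$. Note that $n^*n$ and $nn^*$ lie in $B$, so that $\tilde n=n(n^*n)^{1/2}$ is again a normalizer.

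If $S$ is a Hilbert--Schmidt operator on $L^2$ with kernel $s(x,y)$, let $S^\flat$ be the Hilbert--Schmidt operator with kernel $|s(x,y)|^{1/2}$. Put
\[
 \norm{S}_{\infty,\infty}=\sup\{\norm{Sb}_\infty:\ b\in B,\ \norm{b}\le1\}\in[0,\infty].
\]
Testing on a countable dense subset of the unit ball of $B$ shows that
\begin{equation}\label{rows}
 \int|s(x,y)|\,d\mu(y)\le\norm{S}_{\infty,\infty}\quad\text{for almost every }x.
\end{equation}

\begin{lemma}\label{root}
For Hilbert--Schmidt operators $S,T$ on $L^2$ and $n\in N_A(B)$, we have
\[
 \norm{S^\flat-T^\flat}_{\rm HS}^2\le\norm{S-T}_{\infty,\infty},\qquad
 \theta_nS^\flat=(\theta_{\tilde n}S)^\flat,\qquad
 S^\flat\theta_n=(S\theta_{\tilde n})^\flat.
\]
\end{lemma}

\begin{proof}
The inequality follows from \eqref{rows} and $(|s|^{1/2}-|t|^{1/2})^2\le|s-t|$. Next, for $f\in B$,
\[
 \theta_n(|f|^{1/2})=|\theta_{\tilde n}f|^{1/2},
\]
because both sides are positive elements with fourth power $n(n^*n)^3|f|^2n^*$. As $f\mapsto|f|^{1/2}$ is continuous on $L^2$, this identity holds for all $f\in L^2$. Applied to the functions $s(\cdot,y)$, it gives the first equality. The second follows by taking adjoints, since $(S^*)^\flat=(S^\flat)^*$ and $\widetilde{n^*}=\tilde n^*$.
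\end{proof}

\subsection{Invariant states}

Call a state $\psi$ on $\cL(L^2)$ \emph{invariant} if $\psi(\theta_nT)=\psi(T\theta_n)$ for all $n\in N_A(B)$ and $T\in\cL(L^2)$. The next lemma is a form of weak compactness in the sense of \cite{OP1}.

\begin{lemma}\label{inv}
There is an invariant state $\psi$ with $\psi|_B=\tau$.
\end{lemma}

\begin{proof}
Regard $m_i$ as a finite rank diagonal operator on $\ell^2\Gamma$. Let $K_i=Pm_i|_{L^2}$, with kernel $k_i$, and let $Z_i=K_i^\flat$. By Lemma~\ref{root}, \eqref{P} and Lemma~\ref{conj},
\[
 \norm{[\theta_n,Z_i]}_{\rm HS}^2\le\norm{[\theta_{\tilde n},K_i]}_{\infty,\infty}
 \le\sup_{b\in B,\,\norm{b}\le1}\norm{\tilde n\,m_i(b)\,\tilde n^*-m_i(\tilde nb\tilde n^*)}\longrightarrow0 .
\]
Since $K_i1=\varphi_i(e)1$ and $\norm{K_i}_{\infty,\infty}\le1$, we have $|\varphi_i(e)|\le\int|k_i(x,y)|\,d\mu(y)\le1$ for almost every $x$. Hence $\norm{Z_i}_{\rm HS}\le1$, and the positive functionals $\psi_i(T)=\ip{TZ_i,Z_i}_{\rm HS}$ satisfy
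\begin{gather*}
 \psi_i(b)=\iint b(x)\,|k_i(x,y)|\,d\mu(y)\,d\mu(x)\longrightarrow\tau(b)\qquad(b\in B),\\
 \psi_i(\theta_nT)-\psi_i(T\theta_n)=\ip{TZ_i,[\theta_{n^*},Z_i]}_{\rm HS}-\ip{T[\theta_n,Z_i],Z_i}_{\rm HS}\longrightarrow0 .
\end{gather*}
Take for $\psi$ a weak* cluster point of $(\psi_i)$.
\end{proof}

\begin{lemma}\label{sing}
If $B$ is infinite-dimensional, then some invariant state vanishes on the compact operators.
\end{lemma}

\begin{proof}
On compact operators, the state $\psi$ of Lemma~\ref{inv} equals $\Tr(\rho\,\cdot)$ for a positive trace class operator $\rho$. By invariance, $\rho$ commutes with every $\theta_n$. In particular it commutes with $B$, since $\theta_b$ is multiplication by $|b|^2$ for $b\in B$.

Let $q_j=1_{[0,1/j]}(\rho)$. As $1-q_j$ has finite rank, the representation $b\mapsto b(1-q_j)$ of $B$ has non-zero kernel. So $q_j$ dominates a non-zero positive $b\in B$, and $\psi(q_j)\ge\tau(b)>0$. We obtain invariant states $T\mapsto\psi(q_jTq_j)/\psi(q_j)$. The projections $r_j=1_{(0,1/j]}(\rho)\le q_j$ tend to $0$ strongly, and $\rho q_j=\rho r_j$. Hence, for compact $T$,
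\[
 \frac{|\psi(q_jTq_j)|}{\psi(q_j)}=\frac{|\psi(r_jTr_j)|}{\psi(q_j)}\le\norm{r_jTr_j}\longrightarrow0 .
\]
Any weak* cluster point of these states is as required.
\end{proof}

\begin{proposition}\label{central}
If $B$ is regular and infinite-dimensional, then there is a state $\omega$ on $\cL(\ell^2\Gamma)$ which vanishes on the compact operators and satisfies $\omega(aT)=\omega(Ta)$ for all $a\in A$ and $T\in D$.
\end{proposition}

\begin{proof}
Let $\omega$ be the composition of $T\mapsto PT|_{L^2}$ with the state from Lemma~\ref{sing}. It vanishes on the compacts, and $\omega(\theta_nT)=\omega(T\theta_n)$ for all $T\in\cL(\ell^2\Gamma)$. For $b\in B$ we have $R_bP=bP$ and, taking adjoints, $PR_b=Pb$. Thus $\omega(R_bT)=\omega(bT)$ and $\omega(TR_b)=\omega(Tb)$.

Let $n\in N_A(B)$ and $T\in D$. We have $\theta_nR_n=R_{nn^*}n$ and $R_n\theta_n=nR_{n^*n}$, and $[R_n,T]$ is compact. Therefore
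\[
 \omega(nn^*n\,T)=\omega(\theta_nR_nT)=\omega(R_nT\theta_n)=\omega(TR_n\theta_n)=\omega(T\,nn^*n).
\]
The set of $a\in A$ with $\omega(aT)=\omega(Ta)$ for all $T\in D$ is a C*-algebra. It contains $v=nn^*n$, and hence the norm limit $n=\lim_{\ve\downarrow0}v(v^*v+\ve)^{-1/3}$. By regularity, it is all of $A$.
\end{proof}

\subsection{The non-existence theorem}

A \emph{cocycle} into an orthogonal or unitary representation $(\pi,H)$ is a map $c:\Gamma\to H$ with $c(gh)=c(g)+\pi_gc(h)$. It is \emph{proper} if $\norm{c(g)}\to\infty$ as $g\to\infty$. The map $\Phi$ in the following proof is taken from \cite[Proposition~2.1]{OP2}.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable non-amenable group with the CMAP. Suppose that it has a proper cocycle $c$ into an orthogonal representation $(\pi,H)$ weakly contained in the regular representation. Then every regular abelian sub-C*-algebra of $C^*_\lambda(\Gamma)$ containing the unit is finite-dimensional. In particular, $C^*_\lambda(\Gamma)$ has no Cartan subalgebra.
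\end{theorem}

This covers $\Fz_r$ for $r\ge2$: these groups have the CMAP \cite{DH}, and the action on the Cayley tree gives a proper cocycle into a multiple of the regular representation.

\begin{proof}
Suppose that the first assertion fails, and take $\omega$ from Proposition~\ref{central}. Complexify $\pi$. Put $\xi_g=c(g)/\norm{c(g)}$, choosing any unit vector for the finitely many $g$ with $c(g)=0$. For $s,t\in\Gamma$ we have $\norm{c(sgt)-\pi_sc(g)}\le\norm{c(s)}+\norm{c(t)}$, so properness gives
\[
 \norm{\xi_{sgt}-\pi_s\xi_g}\longrightarrow0\qquad(g\to\infty).
\]
Define a unital positive map $\Phi:\cL(H)\to\ell^\infty\Gamma\subseteq\cL(\ell^2\Gamma)$ by $\Phi(S)(g)=\ip{S\xi_g,\xi_g}$. The case $s=e$ shows that $[\Phi(S),R_{\lambda_t}]$ is compact, so $\Phi(S)\in D$. The case $t=e$ shows that $\Phi(\pi_s^*S\pi_s)-\lambda_s^*\Phi(S)\lambda_s$ is compact. Hence the state $\omega\circ\Phi$ is invariant under conjugation by every $\pi_s$.

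By weak containment, $\lambda_g\mapsto\pi_g$ defines a representation of $A$. Arveson's theorem \cite[Theorem~1.6.1]{BO} extends it to a unital completely positive map $\Psi:\cL(\ell^2\Gamma)\to\cL(H)$. As $A$ lies in the multiplicative domain of $\Psi$, we have $\Psi(\lambda_s^*f\lambda_s)=\pi_s^*\Psi(f)\pi_s$ for $f\in\ell^\infty\Gamma$. So $\omega\circ\Phi\circ\Psi$ is an invariant mean on $\ell^\infty\Gamma$, which contradicts non-amenability.

Finally, a Cartan subalgebra $B$ contains the unit, so by the first assertion it is spanned by orthogonal minimal projections $p_1,\dots,p_d$ with sum $1$. Since $B$ is maximal abelian, $p_jAp_j=\Cz p_j$. Then each $p_jAp_k$ has dimension at most one. So $A$ is finite-dimensional and $\Gamma$ is finite, again a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{main} contains \cite[Corollary~4.11]{LR}, which assumes in addition that $\Gamma$ is torsion-free. The comment following that corollary also mentions icc hyperbolic groups. Some of these, for instance those with property (T), do not satisfy its hypotheses, and we make no claim about them.
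\end{remark}

\begin{question}
By \cite{Oza}, weak amenability is enough for weak compactness in von Neumann algebras. Does the conclusion of Lemma~\ref{conj} hold, for suitable uniformly bounded multipliers, for every weakly amenable group?
\end{question}

\section{Distinguished Cartan subalgebras in Roe algebras}

We start afresh with the notation. Let $\Gamma$ and $\Lambda$ be finitely generated groups with left-invariant word metrics $d$. They are \emph{quasi-isometric} if there are Lipschitz maps $f:\Gamma\to\Lambda$ and $g:\Lambda\to\Gamma$ whose composites are at bounded distance from the identities. The uniform Roe algebra $C^*_u(\Gamma)$ is the norm closure of the operators on $\ell^2\Gamma$ of finite propagation, that is, with matrix supported in $\{d\le r\}$ for some $r$. Its canonical Cartan subalgebra is $D_u(\Gamma)=\ell^\infty\Gamma$. The stable versions are $C^*_s(\Gamma)=C^*_u(\Gamma)\otimes\mathcal K(\ell^2\Nz)$ and $D_s(\Gamma)=\ell^\infty\Gamma\otimes c_0(\Nz)$, where $\Nz=\{1,2,\dots\}$.

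Put $X=\Gamma\times\Nz$ and $X_r=\Gamma\times\{1,\dots,r\}$. Write $x\sim_rx'$ if $x,x'\in X_r$ and their $\Gamma$-coordinates are at distance at most $r$. Then $C^*_s(\Gamma)$ is the closure of the operators on $\ell^2X$ whose matrix is supported on one of the relations $\sim_r$. Define $Y$, $Y_r$ and $\sim_r$ for $\Lambda$ in the same way. In both spaces, the number of points $\sim_r$-related to a given point has a finite bound $N_r$.

Each of these Roe algebras, and each non-zero corner by a diagonal projection, has the compact operators on its Hilbert space as its smallest non-zero closed ideal. So isomorphisms between them are implemented by unitaries.

In the next two lemmas, $U:\ell^2X\to\ell^2Y$ is a unitary with $UC^*_s(\Gamma)U^*=C^*_s(\Lambda)$, and $M(y,x)=|\ip{U\delta_x,\delta_y}|^2$. All rows and columns of $M$ sum to $1$. The plan of reading off a quasi-isometry from the large entries of $M$ is due to \cite{SW}, and random signs or phases are used for this purpose in \cite{MV,Zha}. Here dominated convergence replaces the Baire category arguments in the style of \cite{BF} on which \cite{BBFKVW,MV} rely, as well as the fourth moment and paving arguments of \cite{Zha}.

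\begin{lemma}\label{tail}
For every $r\in\Nz$,
\[
 \ve_r(R):=\sup_{y\in Y}\ \sum_{y'\not\sim_Ry}\ \sum_{x\sim_rx'}M(y,x)M(y',x')\longrightarrow0\qquad(R\to\infty),
\]
where the inner sum runs over all pairs $(x,x')$ with $x\sim_rx'$.
\end{lemma}

\begin{proof}
Let $a$ be the random matrix with independent uniform signs at the positions $x\sim_rx'$ and zeros elsewhere. For every choice of signs, $\norm{a}\le N_r$ and $UaU^*\in C^*_s(\Lambda)$. So the random variables
\[
 h_R=\sup_{y\in Y}\sum_{y'\not\sim_Ry}|\ip{UaU^*\delta_y,\delta_{y'}}|^2
\]
are bounded by $N_r^2$ and tend to $0$ pointwise. The signs are orthonormal, so $\mathbb E\,|\ip{UaU^*\delta_y,\delta_{y'}}|^2=\sum_{x\sim_rx'}M(y,x)M(y',x')$. Thus $\ve_r(R)\le\mathbb E\,h_R$, which tends to $0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{large}
\textup{(a)} Given $r$ and $\kappa>0$, there is $R$ such that $x\sim_rx'$, $M(y,x)\ge\kappa$ and $M(y',x')\ge\kappa$ together imply $y\sim_Ry'$.

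\textup{(b)} $\inf_{y\in Y_1}\max_{x\in X}M(y,x)>0$.
\end{lemma}

\begin{proof}
For (a), choose $R$ with $\ve_r(R)<\kappa^2$. For (b), note that $U^*1_{Y_1}U$ lies in $C^*_s(\Gamma)$, which has the approximate unit $(1_{X_r})_r$. So there is $r$ with $\sum_{x\in X_r}M(y,x)\ge3/4$ for all $y\in Y_1$. Choose $R$ with $\ve_r(R)\le1/4$. Splitting according to whether $y'\sim_Ry$, we get for $y\in Y_1$
\[
 \tfrac34\le\sum_{y'\in Y}\sum_{x\in X_r}M(y,x)M(y',x)\le N_R\max_xM(y,x)+\tfrac14.\qedhere
\]
\end{proof}

The following is \cite[Theorem~6.2]{LR}, with the exactness assumption removed as in \cite{BBFKVW}.

\begin{theorem}\label{roe}
For finitely generated groups $\Gamma$ and $\Lambda$, consider these conditions:
\begin{enumerate}
\item[(i)] there is a bilipschitz bijection $\Gamma\to\Lambda$;
\item[(ii)] $(C^*_u(\Gamma),D_u(\Gamma))\cong(C^*_u(\Lambda),D_u(\Lambda))$;
\item[(iii)] $C^*_u(\Gamma)\cong C^*_u(\Lambda)$;
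\item[(iv)] there is a quasi-isometry $\Gamma\to\Lambda$;
\item[(v)] $(pC^*_u(\Gamma)p,pD_u(\Gamma))\cong(qC^*_u(\Lambda)q,qD_u(\Lambda))$ for some projections $p\in D_u(\Gamma)$ and $q\in D_u(\Lambda)$ which are full in the respective uniform Roe algebras;
\item[(vi)] $(C^*_s(\Gamma),D_s(\Gamma))\cong(C^*_s(\Lambda),D_s(\Lambda))$;
\item[(vii)] $C^*_s(\Gamma)\cong C^*_s(\Lambda)$.
\end{enumerate}
Then \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(vii)}, and \textup{(iv)}--\textup{(vii)} are equivalent. If the groups are non-amenable, all seven conditions are equivalent.
\end{theorem}

\begin{proof}
(vii)$\Rightarrow$(iv). By Lemma~\ref{large}(b) for $U$ and $U^*$, there are $\kappa>0$ and maps $F:\Gamma\to Y$, $G:\Lambda\to X$ with $M(F(\gamma),(\gamma,1))\ge\kappa$ and $M((\eta,1),G(\eta))\ge\kappa$ for all $\gamma,\eta$. Let $f$ and $g$ be the group coordinates of $F$ and $G$. By Lemma~\ref{large}(a), there is $R$ such that $d(\gamma,\gamma')\le1$ implies $F(\gamma)\sim_RF(\gamma')$. So $f$ is Lipschitz, and $F(\gamma)\sim_R(f(\gamma),1)$. Applying Lemma~\ref{large}(a) for $U^*$ to this last pair gives $(\gamma,1)\sim_{R'}G(f(\gamma))$, with $R'$ independent of $\gamma$. Thus $d(\gamma,g(f(\gamma)))\le R'$. The same holds with $f$ and $g$ exchanged.

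The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(vii) and (vi)$\Rightarrow$(vii) are trivial. The remaining arguments are standard, and we include them for completeness.

(i)$\Leftrightarrow$(ii). Let $S\subseteq\Gamma$ and $T\subseteq\Lambda$ be non-empty. Call a bijection $h:S\to T$ \emph{controlled} if, for every $r$, both $h$ and $h^{-1}$ take pairs at distance at most $r$ to pairs at uniformly bounded distance. Such a bijection induces an isomorphism
\[
 (1_SC^*_u(\Gamma)1_S,\ell^\infty S)\cong(1_TC^*_u(\Lambda)1_T,\ell^\infty T).
\]
Conversely, a unitary implementing such an isomorphism takes each $\delta_s$ to a multiple of $\delta_{h(s)}$, for some bijection $h$. It conjugates the indicator matrix of $\{(s,s'):d(s,s')\le r\}$ to a matrix with entries of modulus $1$ at the positions $(h(s),h(s'))$. That matrix is within $1/2$ of an operator of finite propagation, which bounds $d(h(s),h(s'))$. By symmetry, $h$ is controlled. For $S=\Gamma$ and $T=\Lambda$, controlled means bilipschitz.

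(iv)$\Leftrightarrow$(v). Call $S$ a \emph{net} if all of $\Gamma$ lies within bounded distance of $S$. In that case a finite sum of right translates of $1_S$ is invertible, so $1_S$ is full. Conversely, if $1_S$ is full, then $\norm{1-\sum_ja_j1_Sb_j}<1$ for finitely many $a_j,b_j$ of finite propagation, which forces $S$ to be a net. So (v) says that there is a controlled bijection between nets. Composing it and its inverse with nearest point maps gives (iv). Conversely, a quasi-isometry $f$ restricts to a controlled bijection from a transversal of its fibres onto $f(\Gamma)$, and both sets are nets.

(iv)$\Rightarrow$(vi). Let $f$ be a quasi-isometry and $k:\Lambda\to f(\Gamma)$ a nearest point map. For $t\in f(\Gamma)$, the sets $f^{-1}(t)$ and $k^{-1}(t)$ are non-empty and have at most $C$ elements, with $C$ independent of $t$. Enumerate $f^{-1}(t)\times\Nz$ and $k^{-1}(t)\times\Nz$ in order of the second coordinate, and match the two lists. The resulting bijection $X\to Y$ changes the second coordinate by a factor of at most $C$, and on first coordinates it stays within bounded distance of $f$. So it and its inverse carry each relation $\sim_r$ into some $\sim_R$, and it induces (vi).

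(iv)$\Rightarrow$(i) for non-amenable groups. This is Whyte's theorem \cite{Why}, and we recall the matching argument. Let $f$ be a quasi-isometry whose fibres have at most $C$ elements. By F{\o}lner's criterion, passing to the $1$-neighbourhood enlarges every finite subset of $\Lambda$ by at least a fixed factor greater than $1$. So, for some $R$, passing to the $R$-neighbourhood enlarges it by a factor of at least $C$. Then the $R$-neighbourhood of $f(E)$ has at least $|E|$ elements for every finite $E\subseteq\Gamma$. Hall's marriage theorem gives an injection $f':\Gamma\to\Lambda$ within distance $R$ of $f$. Likewise, there is an injection $g':\Lambda\to\Gamma$ at bounded distance from a quasi-inverse of $f$. The Cantor--Schr\"oder--Bernstein construction yields a bijection which agrees at each point with $f'$ or with $(g')^{-1}$. It is at bounded distance from $f$, so it is a bijective quasi-isometry, and hence bilipschitz.
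\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFKVW} F.P. \textsc{Baudier}, B.M. \textsc{Braga}, I. \textsc{Farah}, A. \textsc{Khukhro}, A. \textsc{Vignati} and R. \textsc{Willett}, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. \emph{230} (2022), 1071--1100.

\bibitem{BHV} R. \textsc{Boutonnet}, C. \textsc{Houdayer} and S. \textsc{Vaes}, \emph{Strong solidity of free Araki--Woods factors}, Amer. J. Math. \emph{140} (2018), 1231--1252.

\bibitem{BIP} R. \textsc{Boutonnet}, A. \textsc{Ioana} and J. \textsc{Peterson}, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \emph{54} (2021), 445--482; arXiv:1809.01881.

\bibitem{BF} B.M. \textsc{Braga} and I. \textsc{Farah}, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. \emph{374} (2021), 1007--1040.

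\bibitem{BKKO} E. \textsc{Breuillard}, M. \textsc{Kalantar}, M. \textsc{Kennedy} and N. \textsc{Ozawa}, \emph{C*-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \emph{126} (2017), 35--71.

\bibitem{BO} N.P. \textsc{Brown} and N. \textsc{Ozawa}, \emph{C*-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, 88, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{DH} J. \textsc{De Canni\`ere} and U. \textsc{Haagerup}, \emph{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. \emph{107} (1985), 455--500.

\bibitem{DKP} C. \textsc{Ding}, S. \textsc{Kunnawalkam Elayavalli} and J. \textsc{Peterson}, \emph{Properly proximal von Neumann algebras}, Duke Math. J. \emph{172} (2023), 2821--2894.

\bibitem{LR} X. \textsc{Li} and J. \textsc{Renault}, \emph{Cartan subalgebras in C*-algebras. Existence and uniqueness}, Trans. Amer. Math. Soc. \emph{372} (2019), 1985--2010. Numbering refers to the arXiv preprint of March 2017.

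\bibitem{MV} D. \textsc{Mart\'inez} and F. \textsc{Vigolo}, \emph{C*-rigidity of bounded geometry metric spaces}, arXiv:2501.03128.

\bibitem{Oza} N. \textsc{Ozawa}, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. \emph{52} (2012), 333--344.

\bibitem{OP1} N. \textsc{Ozawa} and S. \textsc{Popa}, \emph{On a class of ${\rm II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. \emph{172} (2010), 713--749.

\bibitem{OP2} N. \textsc{Ozawa} and S. \textsc{Popa}, \emph{On a class of ${\rm II}_1$ factors with at most one Cartan subalgebra, II}, Amer. J. Math. \emph{132} (2010), 841--866.

\bibitem{Ren} J. \textsc{Renault}, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. \emph{61} (2008), 29--63.

\bibitem{SW} J. \textsc{\v Spakula} and R. \textsc{Willett}, \emph{On rigidity of Roe algebras}, Adv. Math. \emph{249} (2013), 289--310.

\bibitem{Voi} D. \textsc{Voiculescu}, \emph{The analogues of entropy and of Fisher's information measure in free probability theory. III. The absence of Cartan subalgebras}, Geom. Funct. Anal. \emph{6} (1996), 172--199.

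\bibitem{Why} K. \textsc{Whyte}, \emph{Amenability, bilipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \emph{99} (1999), 93--112.

\bibitem{Zha} T. \textsc{Zhang}, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces}, preprint, arXiv:2607.15096.

\end{thebibliography}

\end{document}
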